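\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainconj}[mainthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\lk}{\mathrm{lk}}
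\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\intr}{\operatorname{int}}

\title[Irrational cuts and the two-term Weyl law]{Irrational cuts and the two-term Weyl law for ECH capacities of Hopf invariant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a star-shaped domain in $\C^2$ with smooth boundary. Hutchings conjectured that, for generic $X$, the error term in the Weyl law for the ECH capacities converges to $-\frac12$ times the Ruelle invariant. This was known for convex and concave toric domains. We prove it for generic domains invariant under the Hopf circle action, and for every smooth star-shaped toric domain whose periodic Reeb orbits have measure zero. The first class contains domains with no torus symmetry and domains with negative Ruelle invariant. In both classes we bound the asymptotic deviation from the conjectured limit by an integral over the periodic orbits, with the optimal constant. For these domains, this answers a question of Cristofaro-Gardiner, Magill, and McDuff. The proof cuts the domain along walls of irrational slope, which carry no affine perimeter.
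\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\C^2$ be a \textbf{nice star-shaped domain}, that is, a compact domain whose boundary is smooth and transverse to the radial vector field. The standard Liouville form $\lambda$ restricts to a contact form on $\p X$. We measure volume by $\vol(X):=\int_X\omega^2$. The ECH capacities $c_k(X)$ of Hutchings \cite{H1} satisfy the Weyl law $c_k(X)\sim\sqrt{2k\vol(X)}$ \cite{H1,CGHR}, and the \textbf{error term} is
\[
e_k(X):=c_k(X)-\sqrt{2k\vol(X)}.
\]

For almost every $x\in\p X$, the linearized Reeb flow along the orbit of $x$ has a mean rotation speed $\mathrm{rot}(x)$. It is measured in full turns, against a global trivialization of the contact planes. The \textbf{Ruelle invariant} is
\[
\Ru(X):=\int_{\p X}\mathrm{rot}\;\lambda\wedge d\lambda .
\]
Hutchings conjectured in \cite{H3} that a generic nice star-shaped domain satisfies the \textbf{two-term Weyl law}
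\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}e_k(X)=-\tfrac12\Ru(X).
\end{equation}
He proved this for strictly convex and strictly concave toric domains \cite[Theorem 1.10]{H3}. Wormleighton \cite{W} treated further convex and concave toric domains, with bounds in terms of the affine length of the boundary. Cristofaro-Gardiner, Magill, and McDuff computed $\liminf e_k$ for every convex toric domain \cite[Theorem 1.2.5]{CGMM}. Without convexity or symmetry, Edtmair \cite{E} showed that $e_k(X)$ is bounded. There is also a two-term law for link spectral invariants of autonomous Hamiltonians on the sphere, due to Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini, and Smith \cite{CGHMSS}. To our knowledge, \eqref{eq:weyl} has so far been proved only for domains with a convex or concave toric model.

Some hypothesis is needed in \eqref{eq:weyl}, since $e_k$ oscillates for the ball. In \cite[Question 1.4.3]{CGMM}, the authors ask how $\limsup e_k-\liminf e_k$ is related to the measure of the set of periodic Reeb orbits. By analogy with Ivrii's theorem for the Laplacian, they suggest that the limit exists when this measure is zero. Let $\mathcal P\subset\p X$ be the set of periodic points, and let $T(x)$ be the minimal period of $x\in\mathcal P$. We define the \textbf{periodic mass} by
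\[
\Pi(X):=\int_{\mathcal P}\frac{\lambda\wedge d\lambda}{T}.
\]
It vanishes exactly when $\mathcal P$ has measure zero. The subject of this paper is the inequality
\begin{equation}\label{eq:main}
\limsup_{k\to\infty}\left|e_k(X)+\tfrac12\Ru(X)\right|\leq\tfrac12\Pi(X).
\end{equation}
It implies \eqref{eq:weyl} when $\Pi(X)=0$, and in general it gives $\limsup e_k-\liminf e_k\leq\Pi(X)$.

We begin with the toric domains $X_\Omega:=\mu^{-1}(\Omega)$, where $\mu(z)=(\pi|z_1|^2,\pi|z_2|^2)$. Let $\Delta_R$ be the triangle with vertices $(0,0)$, $(R,0)$, and $(0,R)$.

\begin{definition}
A \emph{curvilinear polygon} is a compact planar region bounded by finitely many disjoint simple closed curves, each a finite union of regular $C^2$ arcs, with all interior angles in $(0,2\pi)$. For a unit vector $\tau$, set $\mathfrak m(\tau)=1/|u|$ if $\tau$ is parallel to a primitive vector $u\in\Z^2$, and $\mathfrak m(\tau)=0$ if $\tau$ has irrational slope. The \emph{affine length} of a curve $\gamma$ parametrized by arclength is
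\[
\per(\gamma):=\int\mathfrak m(\gamma'),
\]
and we write $\per(\Omega):=\per(\p\Omega)$.
\end{definition}

\begin{mainthm}\label{thm:toric}
Let $\Omega\subset\R^2_{\geq0}$. Assume that $\Omega$ and the closure of $\Delta_R\setminus\Omega$ are curvilinear polygons for large $R$. Let $\ell_0$ be the length of the part of $\p\Omega$ on the axes, and let $\ell_+$ be the affine length of the rest. Then
\[
\limsup_{k\to\infty}\left|e_k(\intr X_\Omega)+\tfrac12\ell_0\right|\leq\tfrac12\ell_+ .
\]
In particular, \eqref{eq:main} holds for every nice star-shaped toric domain.
\end{mainthm}

Our main result replaces the torus by a circle. The nice star-shaped domains invariant under the Hopf action are the domains
\[
X_f:=\{z\in\C^2\mid \pi|z|^2\leq f([z])\},
\]
where $f\colon\CP^1\to(0,\infty)$ is any smooth function. The toric ones are those for which $f$ is invariant under rotation about the poles. Each saddle point of $f$ gives a hyperbolic Reeb orbit.

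\begin{mainthm}\label{thm:hopf}
If $f$ is a Morse function, then $X_f$ satisfies \eqref{eq:main}, and
\[
\Ru(X_f)=\sum_{p\in\operatorname{Crit}(f)}(-1)^{\operatorname{ind}p}f(p).
\]
\end{mainthm}

\begin{maincor}\label{cor:generic}
The two-term Weyl law \eqref{eq:weyl} holds for a $C^\infty$-residual set of Hopf invariant nice star-shaped domains. It also holds for a $C^\infty$-residual set of toric ones.
\end{maincor}

\begin{rmk}
The constant in \eqref{eq:main} is optimal on both sides. The ball of capacity $1$ has $\Ru=2$ and $\Pi=1$, while $\liminf e_k=-3/2$ and $\limsup e_k=-1/2$.
\end{rmk}

A related loss of perimeter appears in Magill's study of triangular limits of almost toric diagrams \cite{M}. There, the edges converging to the hypotenuse keep their Euclidean length but lose their affine length, so that only the two axis edges count toward the perimeter. For an irrational hypotenuse, the reason is that only finitely many directions carry a definite amount of affine length \cite[Lemma 2.2]{M}. This yields the accumulation point equation of \cite{CGHMP}, which says that the first two terms of two Weyl laws agree. We use the loss of perimeter as a construction. Cutting a domain along a wall normally damages the second term of the Weyl law, but a wall of irrational slope costs nothing. The same finiteness of directions lets us cut curved boundaries; see Lemma~\ref{lem:partition}.

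Bounding $e_k$ by decomposing a domain and its complement is a method already used in \cite{H3,E}. The new points are that the cuts can be made without loss, and the treatment of saddles. A saddle contributes to $\Ru$ with a negative sign, which no convex toric piece can do. We show in Proposition~\ref{prop:block} that a piece lying over a pair of pants, with three irrational walls, behaves as if its perimeter were negative. Our proof adapts the index calculation of Hutchings and Sullivan for $T^3$ \cite{HS}.

The argument uses the circle action throughout, and we do not prove Hutchings's conjecture for domains without symmetry. Theorems~\ref{thm:toric} and~\ref{thm:hopf} suggest the following form of it.

\begin{mainconj}
Every nice star-shaped domain in $\C^2$ satisfies \eqref{eq:main}.
\end{mainconj}

\section{Irrational cuts}\label{sec:cuts}

This section contains the proof of Theorem~\ref{thm:toric}. For a symplectic four-manifold $U$, the capacity $c_k(U)$ is the supremum of the capacities of the Liouville domains that embed symplectically in $U$. A nice star-shaped domain has the same capacities as its interior. We use the following properties from \cite{H1}.
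\begin{enumerate}
\item[(C1)] If every compact subset of $U$ embeds symplectically in $U'$, then $c_k(U)\leq c_k(U')$.
\item[(C2)] We have $c_k(\bigsqcup U_i)\geq\sum c_{k_i}(U_i)$ whenever $k\geq\sum k_i$.
\item[(C3)] The ball $B(R)$ of capacity $R$ has $c_k=dR$ for $d(d+1)\leq 2k\leq d(d+3)$. In particular, $c_k(B(R))\geq R(\sqrt{2k}-3/2)$.
\end{enumerate}
For $U$ of finite volume, define the \emph{spectral perimeter}
\[
D(U):=-2\liminf_{k\to\infty}e_k(U).
\]
For a planar region $\Omega$, we write $D(\Omega)$ for $D(T^2\times\intr\Omega)$. Here the symplectic form is $dx\wedge d\theta_1+dy\wedge d\theta_2$, with $\theta_j\in\R/\Z$. This number is invariant under integral affine maps. By \cite[Theorem 1.2.5]{CGMM}, applied after translating $\Omega$ off the axes, we have the following.
\begin{enumerate}
\item[(C4)] If $\Omega$ is compact and convex, then $D(\Omega)$ is the sum of the affine lengths of the segments in its boundary.
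\end{enumerate}

The proof rests on two statements. The first records how $D$ behaves under cutting; compare \cite[Section 5]{CGMM}.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item If $U_1,\dots,U_n$ are disjoint open subsets of $U$ whose volumes sum to $\vol(U)$, then $D(U)\leq\sum D(U_i)$.
\item If $U,U'$ are disjoint nonempty open subsets of $B(R)$ whose volumes sum to $R^2$, then $\limsup e_k(U)\leq\frac12(D(U')-3R)$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:toric}
Every curvilinear polygon satisfies $D(\Omega)\leq\per(\Omega)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Since $T^2\times\intr\Omega$ is an open subset of $\intr X_\Omega$ of full volume, Proposition~\ref{prop:toric} gives $\liminf e_k\geq-\frac12(\ell_0+\ell_+)$. Let $\Omega'$ be the closure of $\Delta_R\setminus\Omega$ for large $R$. Then $\per(\Omega')=3R-\ell_0+\ell_+$. Lemma~\ref{lem:cut}(2) and Proposition~\ref{prop:toric} give $\limsup e_k\leq-\frac12(\ell_0-\ell_+)$.

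A nice star-shaped toric domain has $\Omega$ bounded by the axes and a smooth arc transverse to the rays from the origin, so the hypothesis holds. In this case $\ell_0=\Ru$ and $\ell_+=\Pi$ by Lemma~\ref{lem:ruelle} below.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Write $V=\vol(U)$ and $t=\sqrt{2k/V}$, so that $\sqrt{2kV}=Vt$.

For (1), set $V_i=\vol(U_i)$ and $k_i=\lfloor kV_i/V\rfloor$. Then $\sqrt{2k_iV_i}=V_it+o(1)$. By (C1) and (C2), we get $e_k(U)\geq\sum e_{k_i}(U_i)-o(1)$.

For (2), set $V'=\vol(U')$, $d=\lceil Rt\rceil$, and $j=d(d+3)/2-k$. Write $d+3/2=Rt+\vartheta$, where $\vartheta$ is bounded. Then $2j=V't^2+2R\vartheta t+O(1)$, so $j\to\infty$ and
\[
\sqrt{2kV}+\sqrt{2jV'}=Vt+V't+R\vartheta+o(1)=R(d+3/2)+o(1).
\]
By (C1)--(C3), we have $c_k(U)+c_j(U')\leq dR$. Hence $e_k(U)+e_j(U')\leq-3R/2+o(1)$.
\end{proof}

Three lemmas go into Proposition~\ref{prop:toric}. The first is a form of Traynor's construction \cite{T}. It allows a shear that is not integral.

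\begin{lemma}\label{lem:shear}
Let $g_0\leq g_1$ be continuous functions on $[0,w]$, with $g_0$ smooth, and set $G=g_1-g_0$. Then
\[
D(\{g_0(x)\leq y\leq g_1(x)\})\leq D(\{0\leq y\leq G(x)\}).
\]
\end{lemma}
\begin{proof}
The two regions have equal area. On the set where $0<\theta_2<1$, the map
\[
(x,y,\theta_1,\theta_2)\longmapsto(x,\ y-g_0(x),\ \theta_1+g_0'(x)\theta_2,\ \theta_2)
\]
is symplectic. It identifies an open subset of the first domain with
\[
N=\{0<x<w,\ 0<y<G(x),\ 0<\theta_2<1\}.
\]
A compact subset of the second domain lies in $\{y\leq G(x)-\eps\}$ for some $\eps>0$. Regard $(y,\theta_2)$ as polar coordinates on a disk, with $y=\pi|z|^2$. The disk has an area preserving embedding into $(0,\infty)\times(0,1)$ whose first coordinate is less than $\pi|z|^2+\eps$; see \cite{T} and \cite[Section 3.1]{Sch}. This embeds the compact subset in $N$, and (C1) finishes the proof.
\end{proof}

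\begin{lemma}\label{lem:crude}
In the setting of Lemma~\ref{lem:shear}, assume that $G$ is convex or concave. Then
\[
D(\{g_0(x)\leq y\leq g_1(x)\})\leq 14\,(w+\max G).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shear}, we may take $g_0=0$. If $G$ is concave, the region is convex, and its Euclidean perimeter is at most $2(w+\max G)$. The claim then follows from (C4).

Suppose that $G$ is convex. Cutting at height $\min G$ leaves a rectangle and at most two concave regions. Up to reflection, a concave region lies under a decreasing convex function and has legs of lengths $a$ and $b$ on the axes. Its weight expansion \cite{CCFHR} tiles it, up to measure zero, by integral affine images of triangles $\Delta_{w_i}$. Removing the first triangle leaves at most two concave regions, whose legs have total affine length at most $a+b-w_1$. By induction, $\sum w_i\leq a+b$.

The domain over each triangle contains every compact subset of $\intr B(w_i)$ \cite{T}. Set $V=\sum w_i^2$ and $k_i=\lfloor kw_i^2/V\rfloor$. Only finitely many $k_i$ are nonzero, and (C2) and (C3) give
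\[
c_k\geq\sum_i w_i\left(\sqrt{2k_i}-\tfrac32\right)\geq\sqrt{2kV}-3\sum_i w_i .
\]
Thus a concave region has $D\leq6(a+b)$. Adding the rectangle, we obtain the bound $2(w+\max G)+6(w+2\max G)$.
\end{proof}

The next lemma is where we use the finiteness of directions, which also appears in \cite{M}.

\begin{lemma}\label{lem:partition}
Let $\gamma$ be a regular compact $C^2$ arc and let $\eps>0$. Then $\gamma$ can be divided into finitely many subarcs with the following property. In suitable integral affine coordinates, the $j$-th subarc is the graph of a $C^2$ function over an interval of length $w_j$, and
\[
\sum_j w_j\leq\per(\gamma)+\eps .
\]
\end{lemma}
\begin{proof}
Parametrize $\gamma$ by arclength. For each $\delta>0$, only finitely many directions satisfy $\mathfrak m\geq\delta$, because the corresponding primitive vectors have length at most $1/\delta$. Hence $\mathfrak m(\gamma')$ is upper semicontinuous. It is therefore a decreasing limit of continuous functions, and there is a continuous function $\overline{\mathfrak m}>\mathfrak m(\gamma')$ with $\int\overline{\mathfrak m}\leq\per(\gamma)+\eps$.

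For any unit vector $\tau$, the number $\mathfrak m(\tau)$ is the infimum of the nonzero values $|\xi(\tau)|$, over primitive integral covectors $\xi$. So near each point of $\gamma$ there is such a $\xi$ with $0<|\xi(\gamma')|<\overline{\mathfrak m}$. By compactness, we can divide $\gamma$ into finitely many subarcs on each of which one $\xi$ works. Complete $\xi$ to an integral coordinate system. The subarc is a graph over the $\xi$-coordinate, and $w_j=\int|\xi(\gamma')|\leq\int\overline{\mathfrak m}$, with both integrals taken over the subarc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
First suppose that $\Omega$ is an ordinary polygon. Draw a line of a fixed irrational slope through every vertex. These lines cut $\Omega$ into convex pieces and add no affine length. So (C4) and Lemma~\ref{lem:cut}(1) give the claim.

In general, we reach a polygon by removing two layers. Apply Lemma~\ref{lem:partition} to the arcs of $\p\Omega$, so that $\sum w_j\leq\per(\Omega)+\eps$. In each coordinate system, choose the sign of $y$ so that $\Omega$ lies below the graph. Let $K$ exceed the absolute values of the second derivatives of these finitely many graphs. Subdividing the subarcs further changes neither $K$ nor $\sum w_j$.

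For a subarc $y=g(x)$, $0\leq x\leq w$, with chord $y=\ell(x)$, set
\[
g_0(x)=\ell(x)-Kx(w-x).
\]
Then $G=g-g_0$ is strictly concave and vanishes at both ends. The lens between $g_0$ and $g$ has $D\leq w$, by Lemma~\ref{lem:shear} and (C4). It lies within distance $O(w^2)$ of the subarc, and within an angle $O(w)$ of the tangent line at each endpoint. Hence, for a fine subdivision, the lenses lie in $\Omega$ and have disjoint interiors. Removing them leaves a curvilinear polygon $\Omega_1$, and
\[
D(\Omega)\leq\per(\Omega)+\eps+D(\Omega_1).
\]

The boundary of $\Omega_1$ consists of parabolic arcs. These have affine length zero, and $\Omega_1$ lies on their nonconvex side. Apply Lemma~\ref{lem:partition} to them. We get graphs of convex functions, with $\Omega_1$ below, over intervals of total length at most $\eps$. After subdividing finely as before, remove from $\Omega_1$ the region between each subarc and the tangent lines at its endpoints.

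For a subarc of width $w$, this region consists of two pieces as in Lemma~\ref{lem:crude}, each with $G$ convex and $\max G=O(w^2)$. For a fine subdivision, all these pieces together have $D\leq15\eps$. What remains is a polygon. The affine length of each of its edges is at most the extent of the edge in the corresponding $x$-coordinate, so its affine perimeter is at most $\eps$. Thus $D(\Omega_1)\leq16\eps$, and we let $\eps\to0$.
\end{proof}

\section{The decomposition of $X_f$}

We now prove Theorem~\ref{thm:hopf}. Write $s=\pi|z|^2$ and $\C^2\setminus\{0\}=(0,\infty)\times S^3$. Then $\lambda=s\theta$, where $\theta$ is the connection form of the Hopf action of $\R/\Z$. The form $d\theta$ is the pullback of an area form $\sigma$ on $\CP^1$ of total area $1$. For a region $P\subset\CP^1$ and functions $g_0,g_1$ on it, set
\[
Z(P;g_0,g_1):=\{z\mid [z]\in\intr P,\ g_0([z])<s<g_1([z])\}.
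\]

Let $f$ be a positive Morse function. A \emph{vertex} is a connected component of a level set of $f$ that contains a critical point. An \emph{edge} is a component of the complement of the vertices, so it is an open annulus foliated by level circles. Let $d_v$ be the number of edges at the vertex $v$. An extremum has $d_v=1$, and we call the other vertices \emph{saddle vertices}. A small regular neighborhood of $v$ is a planar surface with $d_v$ boundary circles. Hence
\begin{equation}\label{eq:euler}
2-d_v=\sum_{p\in v\cap\operatorname{Crit}(f)}(-1)^{\operatorname{ind}p},\qquad \sum_v(2-d_v)=2 .
\end{equation}

On an edge $A$, label each level circle by the area $\alpha$ of the disk that it bounds on a fixed side. Then $f$ is a smooth function of $\alpha$. At an extremum it is smooth up to the endpoint, by the isochore Morse lemma \cite{CV}.

Over $A$, our domains are toric. Indeed, take a compact subannulus of $A$ bounded by level circles. By action-angle coordinates and Moser's theorem, some area preserving diffeomorphism of $\CP^1$ takes each of its circles to the circle $\{\pi|z_1|^2=\alpha s\}$ with the same label. This diffeomorphism lifts to a diffeomorphism of $\C^2\setminus\{0\}$ preserving $\lambda$ and $s$. In the resulting toric coordinates, the moment map is $s(\alpha,1-\alpha)$, and $\p X_f$ lies over the curve
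\[
\gamma_A(\alpha)=f(\alpha)\,(\alpha,1-\alpha).
\]
By (C1), the spectral perimeter of a piece lying over $A$ is at most that of its moment image.

For a saddle vertex $v$ and small $\eta>0$, let $P_v$ be the component of $\{|f-f(v)|\leq\eta\}$ containing $v$. We need the following three results, which are proved in the subsections below.

\begin{lemma}\label{lem:ruelle}
We have $\Ru(X_f)=\sum_v(2-d_v)f(v)$ and $\Pi(X_f)=\sum_A\per(\gamma_A)$. For a nice star-shaped toric domain, $\Ru=\ell_0$ and $\Pi=\ell_+$.
\end{lemma}

\begin{lemma}\label{lem:cap}
As $\eta\to0$, the spectral perimeters of $Z(P_v;f(v)-\eta,f)$ and $Z(P_v;f,f(v)+\eta)$ are bounded above by a quantity tending to zero.
\end{lemma}

\begin{prop}\label{prop:block}
Let $P\subset\CP^1$ be the complement of $m\geq1$ open disks with disjoint closures and smooth boundaries. Assume that each disk has irrational area. Then, for constants $0\leq s_0<s_1$,
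\[
D(Z(P;s_0,s_1))\leq(2-m)(s_1-s_0)+(s_0+s_1)\,\sigma(P).
\]
\end{prop}

We call $Z(P;s_0,s_1)$ a \emph{block}.

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
The formula for $\Ru$ follows from Lemma~\ref{lem:ruelle} and \eqref{eq:euler}. The label $\alpha$ is strictly monotone in $f$ on each edge. So for all but countably many small $\eta$, every boundary circle of every $P_v$ bounds disks of irrational area. We let $\eta\to0$ through such values. Then $\sigma(P_v)\to0$.

Cut $X_f$ along the cones over these circles. Over the complement of the $P_v$, we obtain toric pieces with moment images
\[
\{s(\alpha,1-\alpha)\mid\alpha_0\leq\alpha\leq\alpha_1,\ 0\leq s\leq f(\alpha)\}.
\]
Each is a curvilinear polygon bounded by a subarc of some $\gamma_A$ and two radial sides. A radial side coming from a cut has irrational slope. Every other radial side comes from an extremum $v$, lies on an axis, and has length $f(v)$. By Proposition~\ref{prop:toric} and Lemma~\ref{lem:ruelle}, these pieces contribute at most
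\[
\sum_{d_v=1}f(v)+\Pi(X_f)
\]
to the spectral perimeter.

Over $P_v$, cut $X_f$ at $s=f(v)-\eta$. The lower part is a block, and it contributes at most $(2-d_v)f(v)+o(1)$ by Proposition~\ref{prop:block}. The upper part contributes at most $o(1)$ by Lemma~\ref{lem:cap}. Lemma~\ref{lem:cut}(1) now gives
\[
D(X_f)\leq\sum_v(2-d_v)f(v)+\Pi(X_f)=\Ru(X_f)+\Pi(X_f).
\]
This is the lower bound on $e_k$ in \eqref{eq:main}.

For the upper bound, fix $R>\max f$ and cut $U'=\intr B(R)\setminus X_f$ along the same cones. The toric pieces now have axis edges of lengths $R-f(v)$. They also have outer edges on the line $x+y=R$, of total affine length at most $R$. Over $P_v$, cut at $s=f(v)+\eta$. The block above the cut contributes at most $(2-d_v)(R-f(v))+o(1)$, and the part below it contributes at most $o(1)$. Using \eqref{eq:euler}, we get
\[
D(U')\leq\sum_v(2-d_v)(R-f(v))+R+\Pi(X_f)=3R-\Ru(X_f)+\Pi(X_f).
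\]
By Lemma~\ref{lem:cut}(2), $\limsup e_k(X_f)\leq\frac12(\Pi(X_f)-\Ru(X_f))$.
\end{proof}

\subsection{Edges and saddle vertices}

The local calculation in the next proof is the one made for toric domains in \cite{H3}.

\begin{proof}[Proof of Lemma~\ref{lem:ruelle}]
The vertices have measure zero, so it suffices to integrate over the edges. Parametrize $\gamma_A$ counterclockwise as $(x(r),y(r))$, and set $J=x\dot y-y\dot x>0$. The contact form is $x\,d\theta_1+y\,d\theta_2$. The contact volume pushes forward to $J\,dr$, and the Reeb field is
\[
(\dot y\,\p_{\theta_1}-\dot x\,\p_{\theta_2})/J .
\]
The orbits over $r$ are periodic exactly when $(\dot x,\dot y)=\ell u$ for some $\ell>0$ and primitive $u$. Their period is then $T=J/\ell$, so $J\,dr/T=\ell\,dr$. Integrating gives the formula for $\Pi$.

The vector field $\p_r$ frames the contact planes, and in this framing the linearized flow is a shear. The framing turns once along each coordinate circle, relative to a global trivialization. That trivialization is unique up to homotopy, so the same holds after applying the lifts used above. Hence $\mathrm{rot}=(\dot y-\dot x)/J$. The edge $A$ therefore contributes to $\Ru$ the increment of $y-x=f\cdot(1-2\alpha)$ along $\gamma_A$.

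Equivalently, each end $v$ of $A$ contributes $f(v)(2a_{v,A}-1)$, where $a_{v,A}$ is the area of the component of $\CP^1\setminus v$ containing $A$. For fixed $v$, these $d_v$ areas sum to $1$. So $v$ contributes $(2-d_v)f(v)$ in total.

For a toric domain, the same calculation applies to the single curve joining the two axes. The increment of $y-x$ along it is $\ell_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Set $c=f(v)$. Cut either region along the cone over $v$ and along $s=c$. This gives at most $2d_v$ toric pieces. In the integral coordinates $(s,s\alpha)$, each piece lies between two graphs over an $s$-interval of length $\eta$. One graph is linear. The other is either linear or has the form $s\alpha(s)$, where $\alpha(s)$ labels the circle $f=s$ in an edge at $v$. The difference $G$ of the two graphs is at most $(c+\eta)\sigma(P_v)$.

By Lemma~\ref{lem:crude}, it suffices to show that $G$ is convex or concave for small $\eta$. In the nonlinear case, $G''=\pm(2\alpha'+s\alpha'')$, and $|\alpha'(s)|$ is the period of the Hamiltonian flow of $f$ on the circle. By \cite{CV}, near each saddle point there are coordinates in which $f-c=u_1u_2$ and $\sigma=\psi(u_1u_2)\,du_1\wedge du_2$, with $\psi$ smooth and nonzero. Adding the passage times through these charts and through their complement gives
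\[
|\alpha'(s)|=-a(s)\log|s-c|+b(s).
\]
Here $a$ and $b$ are smooth up to $s=c$, and $a(c)>0$. So $\alpha'$ grows logarithmically, while $|\alpha''|\sim a(c)/|s-c|$. It follows that $G''$ has constant sign near $c$.
\end{proof}

\subsection{Background on the ECH index}

We recall what we need from \cite{H1,H2}. Let $Y$ be the connected boundary of a Liouville domain $N$. Assume that the contact form is nondegenerate and that the contact structure $\xi$ has $c_1(\xi)=0$.

An \emph{orbit set} $\Theta=\{(\gamma_i,m_i)\}$ is a finite set of embedded Reeb orbits with positive multiplicities. Its action is $\sum m_i\int_{\gamma_i}\lambda$. If $\Theta$ is nullhomologous, its ECH index is
\[
I(\Theta)=c_\tau(\Theta)+Q_\tau(\Theta)+\sum_i\sum_{j=1}^{m_i}\CZ_\tau(\gamma_i^j).
\]
Suppose that the framing $\tau$ comes from a section $\zeta$ of $\xi$ that is transverse to zero and does not vanish on $\Theta$. Then the first two terms are linking numbers:
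\[
c_\tau(\Theta)=\lk(\Theta,\zeta^{-1}(0)),\qquad Q_\tau(\Theta)=\lk(\Theta,\Theta^\zeta),
\]
where $\Theta^\zeta$ is the pushoff of $\Theta$ along $\zeta$.

The capacity $c_k(N)$ is the least action needed to represent a class that $U^k$ sends to the class of the empty set. The latter is nonzero and has degree $0$, and $U$ has degree $-2$. Consequently:
\begin{enumerate}
\item[(C5)] If $c_k(N)$ is finite, there is a nullhomologous orbit set with $I=2k$ and action at most $c_k(N)$.
\end{enumerate}

\subsection{Blocks}

Throughout this subsection, $P$ is as in Proposition~\ref{prop:block} and $Z=Z(P;s_0,s_1)$. We assume $s_0>0$ until the last step. Set
\[
a=\sigma(P),\qquad h=s_1-s_0,\qquad w=(s_0+s_1)a,\qquad\chi=2-m .
\]
Then $\vol(Z)=hw$.

Trivialize the Hopf bundle over $P$, so that $\theta=dt+\beta$ with $d\beta=\sigma$. Let $b_i$ be the integral of $\beta$ over the $i$-th boundary circle of $P$. Then $\sum b_i=a$. Modulo $1$, the number $-b_i$ is the area of the $i$-th disk, so $b_i$ is irrational. On a collar of this circle, choose coordinates $(\rho,\phi)$ with $\phi\in\R/\Z$, $\sigma=d\rho\wedge d\phi$, and $P=\{\rho\leq b_i\}$. After adjusting the trivialization, $\beta=\rho\,d\phi$ on the collar. There $Z$ is toric, with actions $(x,s)=(s\rho,s)$ and angles $(\phi,t)$, and its wall is the segment $x=b_is$.

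We describe the orbit sets by the following data.

\begin{definition}\label{def:config}
A \emph{configuration} consists of integers $n,u_+,u_-\geq0$ and, for each $i=1,\dots,m$, a finite list $E_i$ of primitive vectors $(q_e,p_e)$ with $q_e>0$. Repetitions are allowed. We require
\begin{equation}\label{eq:null}
\sum_{e\in E_i}q_e=n\quad\text{for each }i,\qquad u_+-u_-+\sum_i\sum_{e\in E_i}p_e=0 .
\end{equation}
For $e\in E_i$, set $\delta_e=q_eb_i+p_e$. The \emph{action} of the configuration is $s_1U_+-s_0U_-$, where
\[
U_\pm=u_\pm+\sum_e\max\{\pm\delta_e,0\}.
\]
\end{definition}

Given a configuration, choose integers $g_i(0)$ with sum $u_-$. Let $g_i\colon[0,n]\to\R$ be the concave function whose graph starts at $(0,g_i(0))$ and has the edges $(q_e,-p_e)$, $e\in E_i$. By \eqref{eq:null}, we have $\sum g_i(n)=u_+$ and $U_+-U_-=an$.

\begin{lemma}\label{lem:index}
For every $k$, there is a configuration of action at most $c_k(Z)$ such that
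\begin{equation}\label{eq:count}
k\leq n+\sum_{i=1}^m\sum_{j=0}^n\lfloor g_i(j)\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
Since $Z$ lies in a ball, we can fix $L>c_k(Z)$. We first construct a Liouville subdomain of $Z$, then list its Reeb orbits of action less than $L$, and finally estimate the index.

\emph{The subdomain.} Fix $s_*\in(s_0,s_1)$ and set $\kappa_i=s_*(b_i-a/m)$. Since $\sum\kappa_i=0$, there is a closed one-form $\kappa$ on $P$ equal to $\kappa_i\,d\phi$ on the $i$-th collar. Let
\[
\lambda'=s\theta-s_*\,dt-\kappa .
\]
Its Liouville field $V$ satisfies $ds(V)=s-s_*$. On the $i$-th collar, $V$ is the radial field of the $(x,s)$-plane centered at $(\kappa_i,s_*)$. As $\kappa_i<b_is_*$, the field $V$ points out of $Z$ along the top, the bottom, and every wall.

Choose a positive Morse function $F$ on $P$ that equals $\rho$ plus a constant on each collar. For small $\delta>0$ with all $b_i-\delta$ irrational, consider the region
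\[
s_0+\delta F\leq s\leq s_1-\delta F,\qquad \rho\leq b_i-\delta\ \text{ on the $i$-th collar}.
\]
Round its corners by strictly convex arcs of size $O(\delta)$ in the $(x,s)$-planes. The result is a Liouville domain $N\subset Z$ for $\lambda'$. Its boundary $Y$ is the product of the $t$-circle with the double of $P$. It consists of a top face, a bottom face, and $m$ \emph{cylinders} $[0,1]\times T^2$ lying over the collars. We have $c_1(\xi)=0$ because $N\subset\C^2$. Parametrize each cylinder by $r\in[0,1]$, running from the bottom face to the top face.

\emph{The orbits.} On the two faces, the Reeb flow projects to the Hamiltonian flow of $F$, at speed $O(\delta)$. Nonconstant periodic orbits of that flow have periods bounded below \cite{Y}. So, for small $\delta$, the only orbits of action less than $L$ on the faces are covers of the fibers over the critical points of $F$. These run along $+\p_t$ on the top face and along $-\p_t$ on the bottom face. As $\delta\to0$, the actions of the fibers tend to $s_1-s_*$ and $s_*-s_0$, respectively. The same argument excludes short orbits on the parts of the cylinders that continue the faces. The straight parts of the walls have irrational slope and carry no closed orbits.

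All other short orbits lie on the rounded corners. At a point with primitive outward normal $(q,p)$, where $q>0$, there is a torus of orbits in the class $q[\phi]+p[t]$. These have action $q(x-\kappa_i)+p(s-s_*)$. The ratio $p/q$ increases with $r$. As $\delta\to0$, only finitely many $(q,p)$ occur with action less than $L$, and the action tends to
\[
\max\{s_0(qb_i+p),\ s_1(qb_i+p)\}-q\kappa_i-ps_* .
\]

Let $\zeta$ be a section of $\xi$ that is invariant under $\p_t$ and equal to $\p_r$ on the cylinders. On each face it projects to a vector field on $P$ transverse to the boundary. We choose it to have nondegenerate zeros, away from the critical points of $F$. Let $\tau$ be the resulting framing.

Now make the usual small Morse--Bott perturbation of $Y$ inside $Z$, as in \cite{HS}. The contact form becomes nondegenerate, each short torus is replaced by two of its orbits, and no other orbits of action less than $L$ appear. The linearized return map of every short orbit is close to a shear or to the identity in the framing $\tau$, with rotation number close to zero. Thus $\CZ_\tau\leq1$ for all iterates of action less than $L$.

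By (C5), there is a nullhomologous orbit set $\Theta$ with $I(\Theta)=2k$ and action at most $c_k(N)\leq c_k(Z)$. Let $u_+$ and $u_-$ count its fibers on the top and bottom faces, and let $E_i$ list its orbits on the $i$-th cylinder, all with multiplicity. The only relation in $H_1(Y)$ among the class $[t]$ and the $m$ classes $[\phi]$ is that the latter sum to zero. Hence \eqref{eq:null} holds. In the action of $\Theta$, the terms involving $\kappa_i$ and $s_*$ cancel by \eqref{eq:null}. So this action differs from the action of the configuration by $o(1)$ as $\delta\to0$. Only finitely many configurations arise, so one of them occurs along a sequence $\delta\to0$, and its action is at most $c_k(Z)$.

\emph{The index.} We compute the linking numbers using a one-form $\nu$ on $Y$ such that $d\nu$ is Poincar\'e dual to $\Theta$. Here each orbit is spread over parallel copies in its family.

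The contact orientation on a cylinder is $d\phi\wedge dr\wedge dt$. So an orbit of class $(q,p)$, spread over a thin layer of tori, is dual to
\[
\varphi(r)\,dr\wedge(q\,dt-p\,d\phi),
\]
where $\varphi$ is a bump function of integral $1$. On the $i$-th cylinder we can therefore take
\[
\nu=j(r)\,dt+g(r)\,d\phi,
\]
where $(j(r),g(r))$ runs along the graph of $g_i$. On the bottom face take $\nu=\nu_-$, and on the top face take $\nu=n\,dt+\nu_+$. Here $\nu_\pm$ are one-forms on $P$ that match the cylinders near the boundary, and $d\nu_\pm$ are bump forms near the critical points of $F$, weighted by the multiplicities in $\Theta$. They exist because $\sum g_i(0)=u_-$ and $\sum g_i(n)=u_+$.

The parallel copies are pushoffs in the framing $\tau$, so $Q_\tau(\Theta)=\int_Y\nu\wedge d\nu$. The bottom face contributes zero to this integral, and the top face contributes $nu_+$. The $i$-th cylinder contributes
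\[
\int(g\,dj-j\,dg)=2\int_0^ng_i-n\,g_i(n).
\]
Therefore
\[
Q_\tau(\Theta)=2\sum_i\int_0^ng_i .
\]

The zero set of $\zeta$ consists of fibers on the two faces. When they are oriented by the Reeb direction, their total multiplicity on each face is $\chi$, by the Poincar\'e--Hopf theorem. The integral of $\nu$ is $n$ over a top fiber and $0$ over a bottom fiber. Hence $c_\tau(\Theta)=\chi n$. Together with $\CZ_\tau\leq1$, this gives
\begin{equation}\label{eq:index}
2k\leq2\sum_i\int_0^ng_i+\chi n+u_++u_-+\sum_i|E_i| .
\end{equation}

Along a primitive edge of width $q$, the fractional parts of $g_i$ at the integers sum to $(q-1)/2$. The trapezoid rule then gives
\[
2\sum_{j=0}^n\lfloor g_i(j)\rfloor=2\int_0^ng_i+g_i(0)+g_i(n)+|E_i|-n .
\]
Summing over $i$ and using $\chi+m=2$ turns \eqref{eq:index} into \eqref{eq:count}.
\end{proof}

The irrationality of the walls enters in the last step, where each wall loses half a lattice point per row.

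\begin{proof}[Proof of Proposition~\ref{prop:block}]
Take the configuration given by Lemma~\ref{lem:index}, and set $W=U_++U_-$. Since $U_+-U_-=an$, its action is $\frac12(hW+wn)$.

Along the edge $e\in E_i$, the function $g_i(j)-b_ij$ changes by $-\delta_e$. Hence $g_i(j)\leq b_ij+c_i$, where
\[
c_i=g_i(0)+\sum_{e\in E_i}\max\{-\delta_e,0\},\qquad\sum_ic_i=U_- .
\]
Fix $\eps>0$. Each $b_i$ is irrational, so its multiples are equidistributed modulo $1$, uniformly under translation. Thus there is a constant $C$, depending only on $\eps$ and the $b_i$, such that
\[
2\sum_{i=1}^m\sum_{j=0}^n\big(b_ij+c_i-\lfloor b_ij+c_i\rfloor\big)\geq(m-\eps)(n+1)-C
\]
for all $n$ and all real $c_i$. Moreover,
\[
2\sum_{i=1}^m\sum_{j=0}^n(b_ij+c_i)=(n+1)(an+2U_-)=(n+1)W .
\]
Substituting into \eqref{eq:count}, we find
\[
2k-C\leq(n+1)(W+\chi+\eps).
\]
For $2k>C$, both factors on the right are positive, and the arithmetic-geometric mean inequality gives
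\[
h(W+\chi+\eps)+w(n+1)\geq2\sqrt{hw(2k-C)} .
\]
Since $c_k(Z)\geq\frac12(hW+wn)$ and $\vol(Z)=hw$, we conclude that
\[
c_k(Z)\geq\sqrt{(2k-C)\vol(Z)}-\tfrac12\big((\chi+\eps)h+w\big).
\]
The constant $C$ does not depend on $s_0$. By (C1), the inequality therefore also holds for $s_0=0$. Letting $k\to\infty$ and then $\eps\to0$ gives $D(Z)\leq\chi h+w$.
\end{proof}

\subsection{Generic domains}

It remains to check that the hypothesis $\Pi=0$ is generic.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Identify $\p X_f$ with $S^3$ by radial projection. For fixed $L$, consider the set of pairs $(f,x)$ such that $x$ is periodic of period at most $L$. This set is closed, because periods are locally bounded below. Hence the measure of its slice over $f$ is upper semicontinuous in $f$. It follows that $\{\Pi=0\}$ is a countable intersection of open sets. Morse functions form an open dense set, so by Theorem~\ref{thm:hopf} it suffices to prove that $\{\Pi=0\}$ is dense.

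Let $f$ be Morse, and define $f_t$ for small $t$ by $1/f_t=1/f+t$. These functions have the same level sets and critical points as $f$. The Reeb flow of $X_{f_t}$ is the Hamiltonian flow of $s/f+ts$. Over the circle labeled $\alpha$, its frequency vector has the form $(\nu_1+t,\nu_2+t)$, where
\[
\nu_1-\nu_2=\frac{d}{d\alpha}\Big(\frac1f\Big)\neq0 .
\]
For each $\alpha$, this vector has rational slope for only countably many $t$. By Fubini's theorem, $\Pi(X_{f_t})=0$ for almost every $t$.

In the toric case, apply the same argument to the dense set of functions $f(\alpha)$ on $[0,1]$ with finitely many critical points, and use Theorem~\ref{thm:toric}.
\end{proof}

\begin{example}
The limit in \eqref{eq:weyl} can be positive, even for domains $C^1$-close to the ball. Start with $1+\eta H$, where $H$ is a height function on $\CP^1$, and take a chart in which $H$ is a coordinate. Let $\psi$ be a radial bump function with a nondegenerate maximum $\psi(0)=1$, such that $|\psi'|$ has a single critical point between the center and the edge of its support. Subtract copies of
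\[
\eps N^{-1}\psi(N(p-p_j))
\]
with disjoint supports, centered at a number of points $p_j$ comparable to $N^2$.

If $\eta/\eps$ is small and fixed, each copy creates one minimum and one saddle, whose values differ by at least $\eps/(2N)$. The resulting Morse function $f$ satisfies $\|f-1\|_{C^1}=O(\eps)$, while $\Ru(X_f)\to-\infty$ as $N\to\infty$. Passing to a suitable $f_t$, we get a domain $X$ with $\Pi(X)=0$ and $\Ru(X)<0$. By Theorem~\ref{thm:hopf}, $\lim e_k(X)>0$.

Every finite union of rescaled copies of $X$ then has $D<0$, by Lemma~\ref{lem:cut}(1). Since $D(B(R))=3R$, no such union fully fills a ball. This example also shows why blocks are needed. By (C4), a finite decomposition into convex toric pieces can only give upper bounds for $D$ that are nonnegative.
\end{example}

\end{document}
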